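\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\h{\mathfrak{h}}
\def\End{\mathop{\rm End}}
\def\Aut{\mathop{\rm Aut}\nolimits}

\begin{document}

\title{Quantization of Poisson structures of hydrodynamic type and vertex algebras associated with the universal elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify quantizations of holomorphic Poisson structures of hydrodynamic type whose metric degenerates along a divisor with generic singularities. On a Stein manifold with $H^3=H^4=0$ the quantizations, which are graded sheaves of $\hbar$-adic vertex algebras, correspond bijectively to the choices of one central charge on each component of the divisor. For Odesskii's homogeneous structure on $\C^n$ with a dynamical modular parameter this gives, for $n\ge4$, exactly a one-parameter family of quadratic vertex algebras. For every $n\ge2$ we write a quantization with central charge $1$ in closed form in terms of theta functions. The corresponding structure on $\C P^{n-1}$, $n\ge3$, can be quantized with central charge $1$ and with no other.
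\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $N$. In local coordinates $z_1,\dots,z_N$ a holomorphic Poisson structure of hydrodynamic type on the loop space of $X$ has the form\footnote{We use $\lambda$-brackets: $\{a_\lambda b\}=\sum c_j\lambda^j$ means $\{a(x),b(y)\}=\sum c_j(y)\,\partial_y^j\delta(x-y)$. Thus $g_{ab}$ is minus the coefficient of $\delta'(x-y)$.}
\begin{equation}\label{P}
\{z_b{}_\lambda z_a\}=g_{ab}\,\lambda+\sum_c h^c_{ab}\,z_c'
\end{equation}
with holomorphic $g_{ab},h^c_{ab}$. We assume that $\det g\not\equiv0$ and call the divisor $D=\{\det g=0\}$ the {\it discriminant}. To quantize (\ref{P}) is to find a vertex algebra whose commutators begin with $\hbar$ times (\ref{P}), each further power of $\hbar$ coming with two more derivatives. Outside $D$ the bracket is constant in flat coordinates \cite{dn} and is quantized by free bosons. The problem is to cross $D$.

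Take first $N=1$ and $\{L_\lambda L\}=(\partial+2\lambda)L$, so that $D$ is the point $L=0$. This bracket is quantized by the Virasoro algebra
$$[L_\lambda L]=\hbar(\partial+2\lambda)L+\frac{c}{12}\hbar^2\lambda^3$$
with an arbitrary central charge $c$. For $N>1$ such an algebra sits at every smooth point of $D$. One has to extend these algebras through the singularities of $D$ and to glue them.

Odesskii \cite{od} constructed a structure (\ref{P}) on $\C P^{n-1}$ for every elliptic curve. He lifted it to a quadratic structure on $\C^n$ in which the modular parameter $\tau$ is an additional field, and which is governed by an elliptic $r$-matrix. He asked whether these structures can be quantized. We obtain the answer from a general theorem.

Say that a point of $X$ is {\it of type $A$} if the germ of the divisor $D$ at this point is isomorphic to the reduced branch divisor of $\h\to\h/G$. Here $G$ is a product of symmetric groups, and $\h$ is the sum of their reflection representations and a trivial representation. The groups $1$, $S_2$, $S_2\times S_2$, $S_3$ give points outside $D$, smooth points, nodes and cusps. All other groups occur in codimension at least $3$. Our results are the following.

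{\bf 1.} Let $X$ be Stein with $H^3(X,\C)=H^4(X,\C)=0$, and let all points outside codimension $4$ be of type $A$. Then there is exactly one quantization for each choice of central charges on the irreducible components of $D$ (Theorem 1). This applies to the intersection form of every isolated hypersurface singularity.

{\bf 2.} For $n\ge4$ the quantizations of Odesskii's structure on $\C^n$ form exactly a one-parameter family, and all of them have quadratic commutation relations (Theorem 2). They can be viewed as vertex counterparts of the elliptic algebras of Sklyanin and Feigin--Odesskii. For $c=1$ and every $n\ge2$ we give a closed formula for the quantum generating function (Theorem 3).

{\bf 3.} On $\C P^1$ the four points of $D$ can carry arbitrary central charges. On $\C P^{n-1}$, $n\ge3$, a quantization exists if and only if $c=1$ (Theorem 4). The obstruction is $c-1$ times the class of the cuspidal locus of $D$.

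Let us describe earlier work. Constant brackets are rigid by Getzler's theorem \cite{get}, and their quantization on functions with non-polynomial coefficients is used in \cite{br}. The quotients $\h/G$ are quantized by the $W$-algebras of Fateev and Lukyanov \cite{fl}, which serve as our local models. Butson and Nair \cite{bn} developed an obstruction theory for chiral quantization and applied it to arc spaces of symplectic varieties. Our gluing, including the appearance of closed $2$-forms, follows the pattern of gerbes of chiral differential operators \cite{gms}. We read off the central charge from a leading symbol, as is done for central invariants in \cite{dlz}. Bakalov and Milanov \cite{bm} asked for a definition of the $W$-algebra of a non-simple singularity which makes it larger than the Virasoro algebra; see also \cite{mp2}. The idea of treating generic singular points by $W$-algebras and the remaining ones by a Hartogs theorem is due to Milanov \cite{mil}, in a different problem. Difference deformations of $W$-algebras of affine type were constructed in \cite{kp}.

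In Section 2 we define quantizations and bring them to a normal form. In Section 3 we compute the Poisson cohomology that we need. Section 4 contains the classification. Sections 5 and 6 deal with the elliptic structures on $\C^n$ and on $\C P^{n-1}$. In Section 7 we list what remains open.

\section{Quantizations and their normal forms}

Let $\A=\bigoplus_{d\ge0}\A_d$ be the sheaf of polynomials in $z_a^{(j)}$, $j\ge1$, with holomorphic coefficients, graded by the number of derivatives. Each $\A_d$ is a vector bundle. Let $\partial$ be the total derivative. Put $\deg\hbar=-2$ and write $\A[[\hbar]]$ for the graded sheaf with components $\prod_{k\ge0}\hbar^k\A_{d+2k}$, $d\in\Z$. A homogeneous $\hbar$-linear map is called a differential operator if its coefficient at each power of $\hbar$ is one. We often use the fact that such an operator is determined by its values on polynomials, and that its coefficients are holomorphic wherever these values are.

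{\bf Definition.} A {\it quantization} of (\ref{P}) is a graded sheaf $\V$ of $\C[\hbar]$-modules with $\V/\hbar\V=\A$, with a vacuum $1$ and with products $a_{(m)}b$, $m\in\Z$, of degree $-m-1$, such that:

{\bf 1.} Locally $\V=\A[[\hbar]]$, the transition maps are differential operators and the products are bidifferential operators.

{\bf 2.} Each $\V/\hbar^k\V$ is a sheaf of vertex algebras \cite{kac}.

{\bf 3.} Modulo $\hbar$ we have $a_{(-1)}b=ab$ and $a_{(-2)}1=\partial a$. Modulo $\hbar^2$ the commutator $[a_\lambda b]=\sum_{m\ge0}\frac{\lambda^m}{m!}a_{(m)}b$ equals $\hbar\{a_\lambda b\}$.

Isomorphisms are required to be differential operators equal to the identity modulo $\hbar$.

A constant bracket $\{t_i{}_\lambda t_j\}=(t_i,t_j)\lambda$ is quantized by the {\it Heisenberg sheaf} $\H=\A[[\hbar]]$. Here $\sum_m a_{(m)}b\,x^{-m-1}$ is given by Wick's rule: apply
$$(e^{x\partial}\otimes1)\exp\Big(\hbar\sum_{i,j,r,s}(t_i,t_j)\,\big(\partial_x^r(-\partial_x)^sx^{-2}\big)\,\frac{\partial}{\partial t_i^{(r)}}\otimes\frac{\partial}{\partial t_j^{(s)}}\Big)$$
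to $a\otimes b$ and multiply the factors. The axioms hold on polynomials and therefore in general. Affine isometries act on $\H$.

{\bf Lemma 1.} Let $\hat z_a\in\V_0$ lift the coordinates $z_a$ of a chart. Order the variables $z_a^{(j)}$ so that $z_1,\dots,z_N$ come first. Send an ordered monomial $u_1\cdots u_r$ to $\hat u_{1(-1)}\cdots\hat u_{r(-1)}1$, where $\hat u=\partial^j\hat z_a$ for $u=z_a^{(j)}$. This map extends to an invertible differential operator $\rho:\A[[\hbar]]\to\V$.

{\bf Proof.} The operator $R_a=\hat z_{a(-1)}$ is multiplication by $z_a$ plus $\hbar$ times a differential operator. For a monomial $u$ in the higher variables and a function $f$ put
\begin{equation}\label{cauchy}
\rho(fu)=\frac1{(2\pi i)^N}\oint f(\zeta)\,(\zeta_1-R_1)^{-1}\cdots(\zeta_N-R_N)^{-1}\rho(u)\,d\zeta .
\end{equation}
In each order in $\hbar$ the integrand has poles of finite order at $\zeta_a=z_a$, so we get a differential operator in $f$. It has the required values on polynomials and is the identity modulo $\hbar$. $\Box$

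Transporting the products by $\rho$ we obtain a quantization on $\A[[\hbar]]$ for which $\rho$ is the identity. We call it a {\it normal form} of $\V$.

Let $C^p_d$ be the sheaf of local $p$-vectors with $d$ derivatives and $d_P:C^p_d\to C^{p+1}_{d+1}$ the Poisson differential \cite{get,lz}. Thus $C^0_d=\F_d:=\A_d/\partial\A_{d-1}$, the sheaf $C^1$ consists of derivations of $\A$ commuting with $\partial$, and $C^2$ consists of skew-symmetric $\lambda$-brackets satisfying the Leibniz rule. The next lemma is a version of the fact that a freely generated vertex algebra is determined by the commutators of its generators \cite{dk}.

{\bf Lemma 2.} Let $\V,\V'$ be in normal form on the same chart, and let the commutators $[z_a{}_\lambda z_b]$ agree modulo $\hbar^{k+1}$, where $k\ge1$. (For $k=1$ this is automatic.) Then all products agree modulo $\hbar^{k+1}$, and
$$B=\hbar^{-k-1}\big([\cdot_\lambda\cdot]'-[\cdot_\lambda\cdot]\big)\bmod\hbar$$
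is a cocycle in $C^2_{2k+1}$. Passing to the normal form given by the lifts $z_a+\hbar^kv(z_a)$, $v\in C^1_{2k}$, changes the commutator by $\pm\hbar^{k+1}d_Pv$ modulo $\hbar^{k+2}$.

{\bf Proof.} Suppose that all products agree modulo $\hbar^j$, where $1\le j\le k$. The elements $z_{a(i)}z_b$, $i\ge0$, are divisible by $\hbar$. Hence the operators
$$[z_{a(m)},z_{b(l)}]=\sum_{i\ge0}\binom mi(z_{a(i)}z_b)_{(m+l-i)}$$
are divisible by $\hbar$ and agree modulo $\hbar^{j+1}$. To apply $z_{a(m)}$ to an ordered monomial, commute it to its place in the monomial if $m<0$, and to the vacuum if $m\ge0$. This shows that the operators $z_{a(m)}$ agree modulo $\hbar^{j+1}$. The field of a monomial is a normally ordered product of derivatives of the generating fields. So all products agree modulo $\hbar^{j+1}$ on polynomials, and hence everywhere.

Now subtract the axioms of $\V$ from those of $\V'$. Sesquilinearity and skew-symmetry pass to $B$. The noncommutative Wick formula gives the Leibniz rule for $B$, since its integral term contains two commutators. The Jacobi identity in order $\hbar^{k+2}$ gives $d_PB=0$. Finally, the new map $\rho$ is $1+\hbar^kv$ modulo $\hbar^{k+1}$, which gives the last assertion. $\Box$

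\section{Poisson cohomology near the discriminant}

{\bf Lemma 3.} Near a point of type $A$ the structure (\ref{P}) is the quotient by $G$ of a constant bracket on $\h$.

{\bf Proof.} The conditions of \cite{dn} include $\partial_cg_{ab}=h^c_{ab}+h^c_{ba}$ and $\sum_cg_{ec}h^c_{ab}=\sum_cg_{ac}h^c_{eb}$. They give
$$\sum_cg_{ec}\,\partial_c\det g=2\det g\sum_bh^b_{eb}.$$
So near a smooth point of $D=\{z_1=0\}$ all $g_{1a}$ are divisible by $z_1$. After the substitution $z_1=u^2$ the metric is holomorphic, with determinant $\det g/4z_1\ne0$. Thus the pullback of $g$ to $\h$ is holomorphic and non-degenerate outside codimension $2$, and hence everywhere. It is flat and $G$-invariant, and flat coordinates centred at the origin linearize $G$. $\Box$

We normalize the roots $\alpha$ of $G$, which are linear functions on $\h$, by $(\alpha,\alpha)=2$. Let $y_i$ be orthonormal flat coordinates fixed by $G$. We complete them to coordinates on $X$ as follows. At a smooth point of $D$ we add $L=\alpha^2/4$; this function is canonical. At a node we add two such functions $L_1,L_2$. At a cusp we add $L=\frac12\sum t_a^2$ and $M=t_1t_2t_3$, where $t_1+t_2+t_3=0$ and $(t_a,t_b)=\delta_{ab}-\frac13$. Then
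\begin{equation}\label{cusp}
\{L_\lambda L\}=(\partial+2\lambda)L,\quad \{L_\lambda M\}=(\partial+3\lambda)M,\quad \{M_\lambda M\}=\tfrac23L(\lambda+\partial)L .
\end{equation}
A polydisc in one of these coordinate systems (or in flat coordinates outside $D$) is called a {\it standard neighbourhood}.

{\bf Lemma 4.} Let $\mathcal E$ be $\A_d$ or $\F_d$ ($d\ge1$ for $\F_d$). If $Z\subset X$ is analytic of codimension at least $r$, then $H^q(X,\mathcal E)=H^q(X\setminus Z,\mathcal E)$ for $q\le r-2$. If $X$ is Stein and $q\ge1$, then $H^q(X,\mathcal E)=0$, except that $H^q(X,\F_1)=H^{q+2}(X,\C)$.

{\bf Proof.} By Scheja's theorem \cite{sch}, the cohomology of a vector bundle with supports in $Z$ vanishes in degrees below $r$. Together with Cartan's theorem B this settles the case of vector bundles and their successive extensions. Filter $\A$ by the number of factors $z_a^{(j)}$, $j\ge1$. On the graded pieces $\partial$ acts as $\sum_{j\ge1}z_a^{(j+1)}\partial/\partial z_a^{(j)}$, which is an injective map of vector bundles in positive degree. So $\F_d$ is a successive extension of vector bundles for $d\ge2$. The sheaf $\F_1=\Omega^1/d\mathcal O$ has the resolution $\Omega^2\to\Omega^3\to\cdots$. $\Box$

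For $B\in C^2_3$ the coefficient of $\lambda^3$ is a tensor $\beta\in S^2T_X$, the {\it symbol} of $B$. For $v\in C^1_2$ the coefficients of $z_b''$ in $v(z_a)$ form a tensor $\nu\in\End T_X$. The symbol of $d_Pv$ is, up to sign,
\begin{equation}\label{mu}
\mu(\nu)=\nu g+g\nu^t .
\end{equation}

{\bf Lemma 5.} Let $D$ be reduced.

(a) For $d\ge2$ the map $d_P$ identifies $\F_{d-1}$ with the sheaf of cocycles in $C^1_d$.

(b) Let $U$ be a standard neighbourhood and $B\in C^2_d(U)$ a cocycle. If $d>3$, then $B$ is a coboundary on $U$. If $d=3$, then the function $\beta(dL,dL)$ on the smooth locus of $D$ is locally constant, and $B$ is a coboundary on $U$ if and only if this function vanishes.

{\bf Proof.} {\it Smooth points.} Let $U$ be centred at a smooth point of $D$; for a point outside $D$ omit $L$. We use the conformal weight argument of \cite{bdk}. Recall that $C=\hat\A/\partial\hat\A$, where $\hat\A=\A[\theta_a^{(j)}]$ with odd $\theta_a$. The differential $d_P$ lifts to a derivation of $\hat\A$ commuting with $\partial$. In orthonormal flat coordinates $d_Pt_i=\theta_i'$ and $d_P\theta_i=0$.

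Give $y^{(j)},L^{(j)},\theta_y^{(j)},\theta_L^{(j)}$ the weights $j+1,\,j+2,\,j,\,j-1$. Put $\omega=L+\frac12\sum y_i^2$, and define an odd derivation $\iota$ by
$$\iota\A=0,\qquad \iota\theta_a^{(j)}=j\,\partial^{j-1}(\partial\omega/\partial z_a).$$
This formula is the same in all coordinates. In flat coordinates it shows that $[d_P,\iota]$ is the weight operator $\Delta$. On series containing only positive weights $\Delta$ has the inverse $\int_0^1s^{\Delta-1}ds$, which preserves holomorphy on $U$. Hence the parts of $\hat\A(U)$ of weights $\ge1$ and of weights $\ge2$ are acyclic. The map $\partial$ embeds the first in the second, so the part of $C(U)$ of weights $\ge2$ is acyclic.

A monomial with $d$ derivatives and $p$ odd factors has weight at least $d-p$, with equality only if it involves nothing but the $\theta_L^{(j)}$. So in $C^0_{\ge1}$, $C^1_{\ge2}$, $C^2_{\ge3}$ the only elements of weight $\le1$ are the multiples of the class of $\theta_L\theta_L'''$. This is the Virasoro cocycle, and its $\beta(dL,dL)$ is a nonzero constant. For a coboundary $\beta(dL,dL)$ vanishes on $D$ by (\ref{mu}), since $g(dL,\cdot)$ does. This proves (a) and (b) outside ${\rm Sing}\,D$. Part (a) follows everywhere by Lemma 4 with $q=0$.

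{\it Nodes and cusps.} Let $U^*=U\setminus{\rm Sing}\,D$, and suppose that $B=d_Pv_i$ on the members of a cover of $U^*$. By (a) we have $v_i-v_j=P\eta_{ij}$. Here $P$ is the matrix differential operator of (\ref{P}), and $\eta_{ij}$ is a \v Cech cocycle of variational derivatives. Its class $\eta\in H^1(U^*,\A_{d-2})^N$ satisfies $P\eta=0$. We claim that $\eta=0$.

Consider a cusp. Elements of $H^1(U^*,\A_{d-2})$ are Laurent series in $L^{-i}M^{-j}$, $i,j\ge1$, all other monomials being set to zero. We have $\partial\eta_y=0$, which gives $\eta_y=0$ by looking at the highest derivative. By (\ref{cusp}) the remaining equations are
$$(2L\partial+L')\eta_L+(3M\partial+2M')\eta_M=0,\qquad (3M\partial+M')\eta_L+\tfrac23L\partial(L\eta_M)=0 .$$
They are homogeneous if all $L^{(j)},M^{(j)},y^{(j)}$ have degrees $2,3,0$. So we may assume that the series are finite. Let $m$ be the largest value of $i+j$ in $\eta_L,\eta_M$. The operator $L\partial L$ lowers $i+j$, and the other operators do not raise it. Among the terms of a series with $i+j=m$ take the one with the largest $j$. The operator $3M\partial+kM'$ multiplies its coefficient by $(k-3j)M'$, which is nonzero for $k=1,2$. So the second equation shows that $\eta_L$ has no terms with $i+j=m$, and then the first shows the same for $\eta_M$. Hence $\eta=0$. At a node the argument is the same, with the factor $(1-2j)L_a'$ coming from $2L_a\partial+L_a'$.

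Thus $\eta_{ij}=\xi_i-\xi_j$ for some variational $1$-forms $\xi_i$. Their differentials glue to a closed variational $2$-form, which extends to $U$ by Hartogs' theorem. By the variational Poincar\'e lemma \cite{olv} it is the differential of a form $\xi$ on $U$. The forms $\xi_i-\xi$ are closed, so $d_PP(\xi_i-\xi)=0$. The vector fields $v_i-P(\xi_i-\xi)$ glue to a primitive of $B$ on $U^*$, and it extends to $U$. $\Box$

\section{Classification of quantizations}

Let $\V$ be a quantization, and let $\hat L\in\V_0$ lift $L$ near a smooth point of a reduced $D$. For degree reasons $\hat L_{(3)}\hat L=\hbar^2f+O(\hbar^3)$ with a function $f$. Define the {\it central charge} by $c=2f|_D$. It does not depend on the lift, because $g(dL,\cdot)$ vanishes on $D$. In Lemma 2 with $k=1$ we have
\begin{equation}\label{cc}
c'-c=12\,\beta(dL,dL)|_D .
\end{equation}

{\bf Lemma 6.} The quotient $\h/G$ has a quantization with any prescribed constant central charges on the components of $D$.

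{\bf Proof.} The components correspond to the factors of $G$, and the construction below can be done for all factors at once. So let $G=S_k$, $\sum t_a=0$, $(t_a,t_b)=\delta_{ab}-\frac1k$. Put $\gamma=q\hbar^{1/2}$ with $q\in\C$. Define $U_j\in\H[\hbar^{1/2}]$ by the Miura formula, with Wick products:
$$(\gamma\partial+t_1)\cdots(\gamma\partial+t_k)=\frac12\sum_j\Big(U_j\,(\gamma\partial)^{k-j}+(\gamma\partial)^{k-j}\,U_j\Big).$$
For $\hbar=1$ the ordered monomials in the derivatives of $U_2,\dots,U_k$ span a vertex subalgebra \cite{fl,am}. Modulo $\hbar^{1/2}$ the $U_j$ are the elementary symmetric functions, so these monomials remain linearly independent. By homogeneity the structure constants are therefore polynomials in $\hbar^{1/2}$. Taking formal adjoints we see that the automorphism $\hbar^{1/2}\to-\hbar^{1/2}$, $t_a\to t_{k+1-a}$ fixes each $U_j$. So the structure constants are polynomials in $\hbar$. Lemma 1 holds equally with $\hbar^{1/2}$, and outside the mirrors it shows that the products are bidifferential in the coordinates of $\h/G$. They send polynomials to polynomials, so they define a quantization of all of $\h/G$.

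Let $\alpha=t_1-t_2$ and $L_\gamma=\alpha^2/4+\gamma\alpha'/2$. The field $L_\gamma$ is Virasoro with $c=1-6q^2$. We show that this is the central charge of our quantization. We have
$$(\gamma\partial+t_1)(\gamma\partial+t_2)=\big(\gamma\partial+\tfrac12(t_1+t_2)\big)^2-L_\gamma .$$
So near a generic point of $\alpha=0$ our quantization embeds in the one generated by $L_\gamma$ and the $y_i$, with $\hbar^{1/2}$ adjoined. Lifts of $L,y_i$ take the form $\hat L=L_\gamma+\hbar^{1/2}a+\cdots$ and $\hat y_i=y_i+\hbar^{1/2}b_i+\cdots$, where $a,b_i\in\A_1=\Omega^1$. The product $\hat L_{(2)}\hat y_i$ has no term of order $\hbar^{3/2}$, which gives $g(a,dy_i)=g(dL,b_i)$. Hence $g(a,dy_i)=0$, and so $g(a,a)=0$, on $D$. The $\hbar^2$-terms of $\hat L_{(3)}\hat L$ and $L_{\gamma(3)}L_\gamma$ differ by multiples of $g(a,a)$ and $g(dL,\cdot)$, so they agree on $D$. $\Box$

Compare any quantization with this model near a smooth point of $D$. By (\ref{cc}) and Lemma 5, its central charge is constant on each irreducible component of $D$.

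{\bf Theorem 1.} Let $X$ be Stein with $H^3(X,\C)=0$, and let all points outside an analytic subset $Z$ be of type $A$.

(a) If ${\rm codim}\,Z\ge3$, then two quantizations with the same central charges are isomorphic.

(b) If ${\rm codim}\,Z\ge4$ and $H^4(X,\C)=0$, then any complex numbers assigned to the irreducible components of $D$ are the central charges of a quantization.

{\bf Proof.} Let $\Aut^k$ be the sheaf of automorphisms of a quantization which are the identity modulo $\hbar^k$, $k\ge1$. The leading term of such an automorphism is a cocycle in $C^1_{2k}$. By Lemma 5(a) it is given by a unique $h\in\F_{2k-1}$. Conversely, if $\hat h\in\V_{2k-1}$ lifts $h$, then $\exp(\pm\hbar^{k-1}\hat h_{(0)})$ is an automorphism with this leading term. Thus
\begin{equation}\label{aut}
\Aut^k/\Aut^{k+1}=\F_{2k-1}.
\end{equation}
This subgroup is central in $\Aut^1/\Aut^{k+1}$, and the identification is respected by isomorphisms of quantizations.

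We use covers $\{U_i\}$ by small geodesic balls of a Hermitian metric. All their nonempty finite intersections are Stein and contractible. By Lemma 4 these are Leray covers for the sheaves $\F_d$, and every section $h$ over an intersection has a lift $\hat h$ there.

(a) Let $X^\circ$ be obtained from $X\setminus Z$ by removing the singular points of $D$ other than nodes and cusps. On a standard neighbourhood put both quantizations in normal form. Lemmas 2 and 5(b), together with (\ref{cc}), make them equal order by order. So we have isomorphisms $\varphi_i$ on the members of a cover of $X^\circ$.

Suppose that $\varphi_i\equiv\varphi_j$ modulo $\hbar^k$. The leading terms of $\varphi_j^{-1}\varphi_i$ form a $1$-cocycle with values in $\F_{2k-1}$. By Lemma 4 we have $H^1(X^\circ,\F_{2k-1})=0$. So by (\ref{aut}) we can correct the $\varphi_i$ by elements of $\Aut^k$ and make them agree modulo $\hbar^{k+1}$. In the limit we get an isomorphism on $X^\circ$. Its coefficients extend to $X$ by Hartogs' theorem.

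(b) Cover $X\setminus Z$ so that on each $U_i$ Lemmas 3 and 6 give a quantization $\V_i$ with the required central charges. By (a) there are isomorphisms $\varphi_{ij}=\varphi_{ji}^{-1}$ between them on $U_i\cap U_j$. Suppose that $\varphi_{ij}\varphi_{jl}\varphi_{li}\equiv1$ modulo $\hbar^k$. Since (\ref{aut}) is central, the leading terms form a $2$-cocycle with values in $\F_{2k-1}$. By Lemma 4 we have $H^2(X\setminus Z,\F_{2k-1})=0$. So we can correct the $\varphi_{ij}$ by elements of $\Aut^k$ and obtain the congruence modulo $\hbar^{k+1}$. In the limit the $\V_i$ glue to a quantization $\V$ of $X\setminus Z$.

Let $U\subset X$ be a Stein chart. Since $H^1(U\setminus Z,\A_d)=0$, the coordinates lift, order by order, to sections of $\V$ over $U\setminus Z$. The coefficients of the resulting normal form extend to $U$ by Hartogs' theorem, and so do the transition maps between charts. The axioms persist by continuity. $\Box$

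{\bf Corollary.} Let $X$ be a small ball in the base of a miniversal unfolding of an isolated hypersurface singularity, with its Frobenius structure \cite{her}. The Poisson structure of its intersection form \cite{dub} has exactly one quantization for every $c\in\C$.

{\bf Proof.} Up to a unit, $\det g$ is the determinant of multiplication by the Euler field. This is the reduced equation of the discriminant of the unfolding, which is irreducible \cite{her}. Singular points of corank at least $2$ occur on the zero level only in codimension $4$. Elsewhere all singular points are of types $A_k$, and by openness of versality the point of $X$ is of type $A$. $\Box$

\section{Quantization of the homogeneous elliptic structures}

Let $X=\C^n\times\{{\rm Im}\,\tau>0\}$ with coordinates $z_0,z_2,\dots,z_n,\tau$. Put $e(u)=\sum_ap_a(u,\tau)z_a$, where $p_{2j}=\wp^j$ and $p_{2j+3}=-\frac12\wp^j\wp_u$. The $r$-matrix relations for $e(u)$ define a homogeneous structure (\ref{P}) on $X$ \cite[Theorem 3]{od}. By \cite[Theorem 2]{od} the substitution\footnote{Here $\vartheta$ is the odd Jacobi theta function, with $\vartheta(u+1)=-\vartheta(u)$ and $\vartheta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\vartheta(u)$. The formula in \cite{od} is written with $f=e^\phi$ and $\sigma(u)=e^{g_1u^2/2}\vartheta(u)/\vartheta'(0)$. We take the notation $g_1,g_2,g_3$ from there.}
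\begin{equation}\label{free}
e(u)=e^\phi\prod_{a=1}^n\frac{\vartheta(u-t_a,\tau)}{\vartheta(u,\tau)},\qquad t_1+\dots+t_n=0,
\end{equation}
turns it into the constant bracket with
$$(t_a,t_b)=\delta_{ab}-\tfrac1n,\qquad(\tau,\phi)=-2\pi i,$$
all other products being zero.

Let $Y$ be the space with coordinates $t,\tau,\phi$, and let $\pi:Y\to X$ be the map (\ref{free}). The functions
$$\alpha=t_a-t_b-m-k\tau,\qquad a\ne b,\quad m,k\in\Z,$$
satisfy $(\alpha,\alpha)=2$. We call them roots, and their zero sets mirrors. Let $\Gamma$ be generated by the reflections in the mirrors and by $\phi\to\phi+2\pi i$. It preserves (\ref{free}) by the quasi-periodicity of $\vartheta$. An elliptic function is determined up to a factor by its divisor, so $Y/\Gamma=X\setminus\{z=0\}$. The stabilizers are the products of symmetric groups permuting coinciding zeros of $e(u)\vartheta(u)^n$. Thus all points outside the subset $\{z=0\}$, which has codimension $n$, are of type $A$. For $n\ge3$ all mirrors are conjugate, so $D$ is irreducible.

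Call a normal form on $X$ {\it quadratic} if it is invariant under the scalings $z\to sz$. Its coefficients are holomorphic at $z=0$. So in this case $[z_a{}_\lambda z_b]$ is quadratic and $[\tau_\lambda z_a]$ is linear in the $z_c^{(j)}$, with coefficients depending on $\tau$ and its derivatives.

{\bf Theorem 2.} For $n\ge4$ and every $c\in\C$ the structure on $X$ has exactly one quantization with central charge $c$. It has a quadratic normal form. For $n=3$ there is at most one quantization for each $c$.

{\bf Proof.} Only the quadratic normal form is not contained in Theorem 1. Since $X$ is Stein, the coordinates lift and we have a normal form on $X$. Suppose that the commutators of the generators are invariant modulo $\hbar^{k+1}$. The pullback under $z\to sz$ is a normal form with the same central charge, so Lemma 2 gives a cocycle $B_s$. Its average $\bar B$ over $|s|=1$ is minus the non-invariant part of the $\hbar^{k+1}$-term. By (\ref{cc}) and Lemma 5(b), $\bar B$ is locally a coboundary on $X^\circ$. Since $H^1(X^\circ,\F_{2k-1})=0$, it is a coboundary on $X^\circ$ by Lemma 5(a), and hence on $X$. By Lemma 2 a change of lifts removes the non-invariant part, and we continue by induction. $\Box$

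We now construct the quantization with $c=1$ inside the Heisenberg sheaf of $Y$, for all $n\ge2$.

Let $F$ be the Fock space, that is, the polynomial part of $\H$ with $\hbar=1$. For a linear function $p$ give $p^{(j)}$ the weight $j+1$ and put $p(x)=\sum p^{(j)}x^j/j!$. Take the Taylor expansion of a section of $\H_d$ in flat coordinates centred at a point and set $\hbar=1$. This embeds $\H_d$ in the completion of $F$ by weight, compatibly with the products. If the point lies on the mirror $\alpha=0$, define the screening operator
$$S_\alpha a={\rm Res}_w\ e^{\int_0^w\alpha(x)dx}\ a\big[\,p(x)-(\alpha,p)\,k_w(x)\,\big],\qquad k_w(x)=\sum_{j\ge0}x^jw^{-j-1}.$$
It is the zero mode of the vertex operator $e^\alpha$, and it is homogeneous for the weight. Its kernel in $F$ is the vertex subalgebra of $\mathfrak{sl}_2$-invariants. This subalgebra is freely generated by $L=\alpha^2/4$ and the linear functions orthogonal to $\alpha$; see \cite{fkrw} and \cite[Section 2.4]{bm}.

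For $U\subset X$ let $\W(U)$ consist of the $\Gamma$-invariant sections of $\H$ over $\pi^{-1}(U)$ whose expansion at every point of every mirror is killed by the corresponding $S_\alpha$. This space is closed under products, $\hbar$-adic limits and division by $\hbar$ in $\H$.

{\bf Lemma 7.} If the coordinates of a chart $U$ have lifts in $\W_0(U)$, then $\W|_U$ is a quantization with central charge $1$.

{\bf Proof.} Let $a\in\W_d$. At a point over a smooth point of $D$, each weight component of $a$ is a combination of ordered monomials in $\partial^jL,\partial^jy_i$. An ordered monomial equals the commutative one plus terms with more derivatives, and the commutative monomials are linearly independent. So the Taylor series of $a\bmod\hbar$ is a series in $L^{(j)},y_i^{(j)}$. Hence $a\bmod\hbar$, which is a section of $\A_d$ with at most a pole along $D$, has no pole. By Hartogs' theorem it is holomorphic wherever $a$ is defined.

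Formula (\ref{cauchy}) makes sense in $\H$ on $\pi^{-1}(U)$. Each weight component of $\rho(fu)$ at a point depends on a finite jet of $f$, so it is the same as for a polynomial $f$. Hence $\rho$ maps $\A[[\hbar]]$ into $\W$. By the first paragraph and successive approximation it is bijective. The products, and the transition maps for different lifts, are differential outside $D$ and preserve holomorphic sections. So they are differential everywhere. The lift $\alpha^2/4$ of $L$ gives $c=1$. $\Box$

For a modular parameter $\varkappa$ put $w=\vartheta'(v,\varkappa)/\vartheta(v,\varkappa)$, and similarly $\tilde w$ for $\tilde v$. Then $1/w$ is a local coordinate at $v=0$. Define $\ell_j(\varkappa)$ and $K_{ij}(\varkappa)=K_{ji}(\varkappa)$ by
\begin{equation}\label{gen}
v=\sum_{j\ge0}\ell_jw^{-j-1},\qquad
\log\frac{\vartheta'(0)\,\vartheta(v-\tilde v)}{\vartheta(v)\,\vartheta(\tilde v)\,(\tilde w-w)}=\sum_{i,j\ge0}K_{ij}w^{-i-1}\tilde w^{-j-1}.
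\end{equation}
These are polynomials in $g_1,g_2,g_3$. We have $\ell_0=1$, and differentiation at $\tilde v=0$ gives $K_{i0}=0$. By parity $\ell_j=0$ for odd $j$ and $K_{ij}=0$ for odd $i+j$. For flat coordinates $p,r$ put
$$\ell(p)=\sum_j\hbar^{j/2}\ell_j\frac{p^{(j)}}{j!},\qquad K(p,r)=\sum_{i,j}\hbar^{(i+j)/2}K_{ij}\frac{p^{(i)}r^{(j)}}{i!\,j!}.$$
Thus $\ell(p)=p-\frac12\hbar g_1p''+\cdots$ and $K(p,p)=\hbar(\frac12g_1^2-\frac1{24}g_2)p'^2+\cdots$. From now on $\varkappa=\tau+O(\hbar)$ is the unique solution in $\H_0$ of the equation $\varkappa=\ell(\tau)$. All products in the next formula are Wick products, that is, commutative products in $\A[[\hbar]]$.

{\bf Theorem 3.} Let $n\ge2$. Define $\hat z_a\in\H_0(Y)$ by
\begin{equation}\label{quant}
\sum_ap_a(u,\varkappa)\,\hat z_a=\exp\Big(\ell(\phi)-\frac{K(\tau,\phi)}{2\pi i}+\frac12\sum_{a=1}^nK(t_a,t_a)\Big)\prod_{a=1}^n\frac{\vartheta(u-\ell(t_a),\varkappa)}{\vartheta(u,\varkappa)} .
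\end{equation}
Then $\tau,\hat z_0,\hat z_2,\dots,\hat z_n$ are sections of $\W$ which lift the coordinates on $X$. The sheaf $\W$ is a quantization with $c=1$, and its normal form for these lifts is quadratic.

{\bf Proof.} The right-hand side is obtained from (\ref{free}) by a substitution with $\sum\ell(t_a)=0$. So the $\hat z_a$ are well defined, and they lift $z_a$. They are linear combinations of the Laurent coefficients in $u$ of the right-hand side, with coefficients depending only on $\varkappa$. Since $(\alpha,\tau)=0$, the operator $S_\alpha$ is linear over functions of $\tau$ and its derivatives. So to verify the screening conditions it suffices to show that $S_\alpha$ kills
$$\Theta=e^{\Lambda(\phi)}\prod_a\Upsilon[t_a],\qquad\Upsilon[t]=e^{K(t,t)/2}\,\vartheta(u-\ell(t)),\qquad\Lambda=\ell-\frac{K(\tau,\cdot)}{2\pi i}.$$
The function $\Upsilon$ is Krichever's KP tau function of genus one \cite{kr}, and the condition will reduce to its bilinear identity \cite{djkm}. We give the computation.

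Since $\ell(1)=1$, $K(1,\cdot)=0$ and $\ell(\tau)=\varkappa$, we have
$$\Upsilon[t+m+k\tau]=C\,e^{-2\pi ik\Lambda(t)}\,\Upsilon[t],$$
where $C$ is invertible and does not involve $t$ or $\phi$. Write $\alpha=t-\tilde t$ with $t=t_a$ and $\tilde t=t_b+m+k\tau$. Then
$$\Theta=\Upsilon[t]\,\Upsilon[\tilde t]\cdot C^{-1}e^{\Lambda(\phi+2\pi ikt_b)}\prod_{c\ne a,b}\Upsilon[t_c].$$
The functions $\phi+2\pi ikt_b$ and $t_c$ are orthogonal to $\alpha$. So only the first two factors are shifted, by $t\to t-k_w$ and $\tilde t\to\tilde t+k_w$.

Set $\hbar=1$. By (\ref{gen}) we have $\ell(k_w)=v$ and $e^{K(k_w,k_w)}=-\vartheta'(0)^2\vartheta(v)^{-2}\,dv/dw$. Therefore $S_\alpha\Theta$ is a multiple of the residue at $v=0$ of
$$\Phi(v)=e^{\Omega_\alpha(v)}\,\frac{\vartheta(b-\ell(\alpha)+v)\,\vartheta(b-v)}{\vartheta(v)^2},\qquad\Omega_\alpha(v)=\int_0^w\alpha(x)\,dx-K(\alpha,k_w),$$
where $b=u-\ell(\tilde t)$. The function $\Omega_\alpha$ is linear in $\alpha$. Its generating series is obtained by taking $\alpha=k_{\tilde w}$, and by (\ref{gen}) it equals
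$$\log\frac{\vartheta(v)\,\vartheta'(\tilde v)}{\vartheta(v-\tilde v)\,\vartheta'(0)},$$
expanded at $\tilde v=0$. Hence $\Omega_\alpha$ is meromorphic in $v$ with poles only on $\Z+\varkappa\Z$. It has period $1$, and $\Omega_\alpha(v+\varkappa)=\Omega_\alpha(v)-2\pi i\ell(\alpha)$. The theta quotient in $\Phi$ has period $1$ and is multiplied by $e^{2\pi i\ell(\alpha)}$ under $v\to v+\varkappa$. So every coefficient of the expansion of $\Phi$ in the variables $\alpha^{(j)}$ is an elliptic function with poles only on the lattice. Its residue vanishes identically in $b$ and $\varkappa$. Thus $S_\alpha\Theta=0$.

The kernel of $S_\alpha$ is fixed by the reflection in $\alpha$. By analytic continuation the $\hat z_a$ are invariant under all reflections. The shift $\phi\to\phi+{\rm const}$ multiplies them by $e^{\rm const}$, because $\Lambda(1)=1$. So they are $\Gamma$-invariant and lie in $\W$, and Lemma 7 applies. The same shift shows that the normal form is quadratic. $\Box$

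\section{Quantization on projective spaces}

Fix $\tau$ and let $E=\C/(\Z+\tau\Z)$. The ratios $z_a/z_b$ do not depend on $\phi$. So the structure on $\C P^{n-1}$ obtained in \cite[Lemma 1]{od} is the quotient of the constant bracket $(t_a,t_b)=\delta_{ab}-\frac1n$ under
$$\{t\in E^n:\ \textstyle\sum t_a=0\}\big/S_n=\C P^{n-1}.$$
All points are of type $A$. The discriminant consists of four points for $n=2$ and is irreducible for $n\ge3$.

{\bf Theorem 4.} The structure on $\C P^1$ has a quantization with any four central charges. For $n\ge3$ the structure on $\C P^{n-1}$ has a quantization with central charge $c$ if and only if $c=1$.

{\bf Proof.} Cover $\C P^1$ by two discs meeting in an annulus. Theorem 1 quantizes each disc and identifies the two results on the annulus.

Let $n\ge3$. Define $\W$ as in Section 5, omitting the fields $\tau,\phi$. Lemma 7 holds with the same proof. Near any point use as coordinates the $y_i$ and the elementary symmetric functions of each group of coinciding $t_a$, measured from their centre of mass. For every root $\alpha$ of the stabilizer these have the form $f_0+f_1\alpha^2$, with $f_0,f_1$ polynomials in functions orthogonal to $\alpha$. So they are their own lifts, and $\W$ is a quantization with $c=1$.

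Now let $\V$ be a quantization with central charge $c$, and put $s=(c-1)/12$. By Lemma 2 we can identify $\V$ with $\W$ modulo $\hbar^2$ on the members of a cover. This gives cocycles with symbols $\beta_i$. Two identifications differ by $1+\hbar v_{ij}$ with $v_{ij}\in C^1_2$. So $\beta_i-\beta_j=\mu(\nu_{ij})$, where $\nu_{ij}$ is a \v Cech cocycle in $\End T$. The Euler sequence gives $H^1(\C P^{n-1},\End T)=0$. Hence there is a global section $\beta$ of $S^2T$ with $\beta\equiv\beta_i$, where $\equiv$ means equality modulo the sheaf ${\rm Im}\,\mu$.

By Theorem 1(a) we can compute $\beta$ locally from the models of Lemma 6. At a smooth point of $D$ and at a node we get $\beta\equiv s\,\partial_L^2$ and $\beta\equiv s(\partial_{L_1}^2+\partial_{L_2}^2)$. At a cusp $-U_2=\frac12\sum t_a^2+\gamma(t_1-t_3)'$. The shift of its central term is four times that for $L_\gamma$. By homogeneity $\beta\equiv s(4\partial_L^2+bL\,\partial_M^2)$ with a constant $b$. On the mirror $\alpha=t_1-t_2=0$ we have
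$$L=\tfrac34t_3^2,\qquad d(\alpha^2/4)=\tfrac13dL-\tfrac{2}{3t_3}\,dM .$$
So (\ref{cc}) gives $\frac49+\frac b3=1$ if $s\ne0$, and we can take $b=\frac53$.

Compare $\beta$ with the tensor
$$\beta_0=\sum_{a<b}\wp(t_a-t_b)\Big(\frac{\partial}{\partial t_a}-\frac{\partial}{\partial t_b}\Big)^2 .$$
A tensor $\beta_1$ which is invariant and holomorphic in the local flat coordinates lies in ${\rm Im}\,\mu$. Indeed, $\nu=\frac12\beta_1g^{-1}$ is holomorphic in the coordinates $L,y_i$ at smooth points of $D$, and hence everywhere. So locally we may replace $\wp(\alpha)$ by $\alpha^{-2}$ and keep only the roots of the stabilizer. We find that $\beta_0$ is holomorphic on $\C P^{n-1}$. At smooth points, nodes and cusps it is congruent to
$$\partial_L^2,\qquad\partial_{L_1}^2+\partial_{L_2}^2,\qquad3\partial_L^2+2L\,\partial_M^2 .$$
Therefore $\beta-s\beta_0$ lies in ${\rm Im}\,\mu$ outside the closure $\Sigma$ of the set of cusps and a set of codimension $3$. At a cusp
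\begin{equation}\label{tors}
\beta-s\beta_0\equiv s\big(\partial_L^2-\tfrac13L\,\partial_M^2\big).
\end{equation}

The map $\Omega\mapsto g\Omega$ identifies the sheaf of $2$-forms with $\ker\mu$. It is enough to check this at smooth points of $D$, where $g={\rm diag}(2L,1,\dots,1)$. So the local solutions of $\mu(\nu)=\beta-s\beta_0$ define a class in $H^1(\Omega^2)$ on the complement of the two sets above. Let us compute it near a cusp. By (\ref{cusp}) the right-hand side of (\ref{tors}) equals $\mu(\nu_1)$ for $L\ne0$ and $\mu(\nu_2)$ for $M\ne0$, where in the coordinates $L,M$
$$\nu_1=\frac s{4L}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\nu_2=\frac s{18M}\begin{pmatrix}0&3\\-L&0\end{pmatrix},\qquad\nu_1-\nu_2=-\frac{s}{12LM}\,g\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Thus the class is represented by $-\frac s{12}\,\frac{dL\wedge dM}{LM}$.

Restrict it to a generic plane $\Pi\subset\C P^{n-1}$. We get a class in $H^1(\Pi\setminus\Sigma,\Omega^2_\Pi)$ with the same residue $-s/12$ at every point of $\Pi\cap\Sigma$. This set is finite, and it is nonempty because $n\ge3$. By the global residue theorem the sum of the residues is zero. Hence $s=0$. $\Box$

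\section{Conclusion and outlook}

Our results quantize the elliptic $r$-matrix of \cite{od} in each of its reductions to $\C^n$. We have not constructed a single quantum relation for $e(u)$ in which $n$ is replaced by a free parameter. Formula (\ref{quant}) is a natural starting point for this.

For the homogeneous structures with $n=2,3$ we proved existence only for $c=1$, because the subset $z=0$ is too large for Theorem 1(b). We also have no closed formula for $c\ne1$. We expect that one can be obtained from the affine quiver $W$-algebras of \cite{kp}.

We considered only quantizations graded by $\deg\hbar=-2$. Allowing $\hbar^{1/2}$ may introduce new parameters, and it would be interesting to know whether they can cancel the obstruction of Theorem 4. It would also be interesting to extend Theorem 1 to Weyl groups which are not simply laced, where the central charges on different components should be related.

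\end{document}
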